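\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\opt}{\mbox{\sc opt}\xspace}
\newcommand{\climb}{\mbox{\sc climb}\xspace}
\newcommand{\Climb}{\mbox{\sc Climb}\xspace}
\newcommand{\lru}{\mbox{\sc lru}\xspace}
\newcommand{\fifo}{\mbox{\sc fifo}\xspace}
\newcommand{\miss}{\mathrm{miss}}
\newcommand{\calE}{\mathcal{E}}

\title{CLIMB Is Nearly Optimal\\ for Paging with Independent Requests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How well can a cache perform if it remembers nothing but the order of its own pages?
The policy \climb moves a requested page up one position, and on a miss replaces the bottom page.
It was long conjectured to be the best finite-memory policy for requests drawn i.i.d.\ from an unknown distribution.
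Gast and Van Houdt refuted exact optimality, which leaves the question of how far from optimal \climb can be.

We answer this question. Let $k$ be the cache size and let \opt be the miss rate of the best static cache.
For every distribution, the long-run miss rate of \climb is at most $2\,\opt$ and at most $\opt+(2+\ln k)/k$.
The factor $2$ is optimal among all demand policies, and the worst-case additive gap of \climb is $(1+o(1))(\ln k)/k$.
A gap of $O((\log k)/k)$ holds already on sequences of length polynomial in $k$, from any initial cache, whatever the number of pages and their probabilities.

For the coarser policy that splits the cache into $d$ equal lists, the gap is $O((\log d)/d)$, independently of the cache size.
\end{abstract}

\section{Introduction}\label{sec:intro}

A paging policy can learn which pages are popular by counting requests, but the counters take space that grows with the number of pages.
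The classical policies keep no counters. Everything they know about the past is stored in the order of the cached pages.
We ask how much this restriction costs.

We work in the \emph{independent reference model}.
There are $n$ pages and a cache that holds $k<n$ of them.
Each request is for page $i$ with probability $p_i$, independently of the other requests.
Number the pages so that $p_1\ge p_2\ge\cdots\ge p_n>0$; the policy knows neither $p$ nor this numbering.
A request for an uncached page is a \emph{miss}.
A \emph{demand} policy loads the requested page on each miss, and loads nothing else.
Every online policy misses each request with probability at least
\[
\opt=\sum_{i>k}p_i ,
\]
the miss rate of the static cache $\{1,\ldots,k\}$.
A demand policy that knows $p$ can come within $p_k\le 1/k$ of this bound, by never evicting pages $1,\ldots,k-1$.

Least Recently Used (\lru) and First In First Out (\fifo) can be far from \opt.
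For example, let $k$ pages share half of the probability equally, and spread the other half over a huge number of rare pages.
Both policies retain every page loaded during the last $k$ requests, so about half of the cache, or more, holds rare pages.
Their miss rates are thus at least $3/4-o(1)$, while $\opt=1/2$.

The policy \climb arranges the cache in slots of heights $1,\ldots,k$.
When a cached page is requested, it trades places with the page just above it, if there is one.
When an uncached page is requested, it replaces the page at height $1$.
More generally, a \emph{list policy} partitions the slots into nonempty lists, of heights $1,\ldots,d$, and gives height $0$ to the uncached pages.
A requested page of height $h<d$ trades places with a uniformly random page of height $h+1$.
\Climb is the case $d=k$.

\Climb was conjectured to be optimal among finite-memory demand policies; see~\cite{ABK76,ACK87}.
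Gast and Van Houdt~\cite{GVH15} showed that this is false as an exact statement.
We prove that it is true up to a vanishing error, even in comparison with policies that know $p$, and we determine the worst-case error asymptotically.
Write $\miss$ for the long-run miss rate. For every $p$ and $k$, \climb satisfies
\[
\miss\le 2\,\opt \qquad\text{and}\qquad \miss\le \opt+\frac{2+\ln k}{k}
\]
(Thm.~\ref{thm:steady}).
We know of no earlier distribution-free bound for \climb that gives either a constant ratio or a vanishing gap.
Both bounds are tight (Thm.~\ref{thm:lower}):
no demand policy has ratio below $2$, and no list policy has worst-case gap below $(1-o(1))(\ln k)/k$.
Thus, in the worst case over $p$, \climb is asymptotically the best list policy.

The time that \climb needs to reach equilibrium cannot be bounded in terms of $k$.
Nevertheless, its expected miss rate over any $T\ge k^{11}$ requests is $\opt+O((\log k)/k)$, from any initial cache (Thm.~\ref{thm:finite}).
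Finally, $d$ equal lists give gap $O((\log d)/d)$ for every cache size (Thm.~\ref{thm:lists}), so a constant number of lists suffices for any fixed accuracy.

\subsection*{Related work.}

\paragraph{Paging with independent requests.}
Aho, Denning and Ullman~\cite{ADU71} identified the optimal demand policy for known $p$.
Franaszek and Wagner~\cite{FW74} studied guarantees that hold for all $p$, and showed that the worst-case ratios of \lru and \fifo grow with $k$.
Aven, Boguslavsky and Kogan~\cite{ABK76} continued this study for \climb and related policies.
The product-form stationary distribution that we use is known~\cite{ACK87,GVH15}.
Gast and Van Houdt~\cite{GVH15}, who call the list policies $\mathrm{RAND}(\mathbf m)$, give an exact algorithm and a mean-field approximation for their miss rates under a given $p$.

\paragraph{Self-organizing lists.}
\Climb is the paging counterpart of the transposition rule for linear search.
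Rivest~\cite{Rivest76} conjectured that this rule is optimal, and Anderson, Nash and Weber~\cite{ANW82} found a counterexample.
Gamarnik and Mom\v{c}ilovi\'c~\cite{GM05} analyzed the tail of its search cost for power-law and geometric distributions.

The closest work to ours is by Coester~\cite{Coester26}, who proved that the stationary expected search cost of transposition is within $1$ of optimal for every distribution.
Our factor-$2$ bound follows his idea of charging each item at most its own probability.
The chains differ, because the uncached pages are unordered and all compete for the bottom slot.
This competition is the cause of the logarithm in our additive bound.
Mizgerd~\cite{Mizgerd26} proved that transposition comes within $O(1)$ of optimal after a number of requests polynomial in the list length.
Our finite-time bound does not depend on $n$.

\subsection*{Open problems.}
What is the least number of requests over which \climb achieves gap $O((\log k)/k)$? We have not optimized the exponent $11$.
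What is the exact worst-case ratio between \climb and the optimal demand policy for known $p$? Our results show only that it is at most $2$.

\subsection*{Preliminary.}
Fix a list policy. Number the slots in order of height and let $h(s)$ be the height of slot $s$.
Then $h(s)\le s$, with equality for \climb.
A \emph{state} $\sigma=(\sigma_1,\ldots,\sigma_k)$ lists the pages in the slots.
The states form an irreducible Markov chain, which is reversible with respect to
\begin{equation}\label{eq:pi}
\pi(\sigma)=\frac1Z\prod_{s=1}^k p_{\sigma_s}^{\,h(s)} .
\end{equation}
Indeed, moving page $a$ up and page $b$ down multiplies the product by $p_a/p_b$, and this is also the ratio between the probabilities of the move and of its reverse.
The normalizing constant satisfies $Z\le 1$.

For a state $\sigma$, let $P_s=p_{\sigma_s}$ and let $O$ be the set of uncached pages. Define
\[
m=\sum_{j\in O}p_j,\qquad M=\max_{j\in O}p_j,\qquad \Delta=m-\opt .
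\]
Call $\Delta$ the \emph{excess} of the state.
Expectations are over $\sigma\sim\pi$ unless indicated otherwise, so $\miss=\opt+E[\Delta]$.
We write $\ln^+x=\max(0,\ln x)$.

\section{CLIMB is nearly optimal in the long run}\label{sec:steady}

This section proves the two main upper bounds.

\begin{theorem}\label{thm:steady}
For every distribution $p$ and cache size $k$, the long-run miss rate of \climb satisfies
\begin{itemize}
\item[(i)] $\miss\le 2\,\opt$;
\item[(ii)] $\displaystyle \miss\le \opt+\frac{2+\ln^+(k\cdot\miss)}{k}\le\opt+\frac{2+\ln k}{k}$.
\end{itemize}
\end{theorem}

Together the two parts show that $\miss/\opt\to1$ along any sequence of instances with $k\cdot\opt\to\infty$.
The proof has three steps.
\begin{enumerate}
\item \emph{Charge the excess to slots.} A slot pays when its page is less probable than the best uncached page.
\item \emph{Transfer each charge to the uncached pages.} Given the other slots, the page at height $h$ is a sample from the remaining pages with weights $p_j^h$. So its expected charge can be written as a sum over the pages that were not sampled.
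\item \emph{Sum over the heights.} The resulting sums telescope, because higher slots tend to hold more probable pages.
\end{enumerate}

\begin{lemma}[charging]\label{lem:charge}
In any state, let $D=\sum_{s=1}^k(M-P_s)^+$. Then
\[
\Delta\le\sum_{s:\,\sigma_s>k}(M-P_s)^+
\qquad\text{and}\qquad
\Delta\le \min\Big(1,\frac1{kM}\Big)\,D .
\]
\end{lemma}
\begin{proof}
Pair the cached pages outside $\{1,\ldots,k\}$ with the uncached pages inside that set.
The excess is the sum of the differences in probability within the pairs.
This gives the first inequality, and hence $\Delta\le D$.
If $kM>1$, then $D\ge kM-(1-m)$ gives
\[
\frac{D}{kM}\ge 1-\frac{1-m}{kM}\ge m\ge\Delta. \qedhere
\]
\end{proof}

For a slot $s$, let $O_s=O\cup\{\sigma_s\}$ be the set of pages that are not in any other slot.
By~\eqref{eq:pi}, given the contents of the other slots, $\sigma_s$ equals $j\in O_s$ with probability proportional to $p_j^{h(s)}$.

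\begin{lemma}[transfer]\label{lem:transfer}
Fix any list policy and a slot $s$ of height $h$. For any function $F$,
\[
E\big[F(\sigma_s,O_s)\big]=E\Big[\sum_{j\in O}F(j,O_s)\,\frac{p_j^h}{S_j}\Big],
\qquad\text{where } S_j=\sum_{i\in O_s\setminus\{j\}}p_i^h .
\]
\end{lemma}
\begin{proof}
Condition on the other slots, which fixes $O_s$. Let $q_j$ be the conditional probability that $\sigma_s=j$.
Then $p_j^h/S_j=q_j/(1-q_j)$, and $j$ lies in $O$ with probability $1-q_j$.
So both sides have conditional expectation $\sum_{j\in O_s}q_jF(j,O_s)$.
\end{proof}

In the rest of this section the policy is \climb, so slots and heights coincide.
The next observation uses a standard comparison of two orders; see~\cite{Rivest76} for lists and~\cite{KMY14} for sampling without replacement.

\begin{observation}\label{obs:monotone}
For $1\le h<k$, conditioned on $O$, the variable $P_{h+1}$ stochastically dominates $P_h$.
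\end{observation}
\begin{proof}
Condition further on all slots except $h$ and $h+1$. Two pages $a,b$ remain, say with $p_a\ge p_b$.
By~\eqref{eq:pi}, page $a$ is the higher one with probability $p_a/(p_a+p_b)\ge1/2$.
\end{proof}

Let $M_h=\max(M,P_h)$ be the largest probability in $O_h$.
For $A\subseteq O$ and $z>0$, define
\[
y_h(A,z)=\sum_{j\in A}p_j\,(p_j/z)^{h-1}.
\]
This is non-increasing in $z$. It is non-increasing in $h$ if $p_j\le z$ for all $j\in A$. Also,
\begin{equation}\label{eq:y}
\sum_{j\in A}p_j^h=z^{h-1}y_h(A,z),
\qquad
\sum_{j\in A}(z-p_j)\,p_j^h=z^h\big(y_h(A,z)-y_{h+1}(A,z)\big).
\end{equation}

\begin{lemma}[telescoping]\label{lem:telescope}
Let the set $A\subseteq O$ and the non-decreasing function $G:[0,\infty)\to[0,\infty)$ be determined by $O$. Then
\[
\sum_{h=1}^kE\Big[G\big(y_h(A,M_h)\big)-G\big(y_{h+1}(A,M_h)\big)\Big]\le E\Big[G\Big(\sum_{j\in A}p_j\Big)\Big].
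\]
\end{lemma}
\begin{proof}
Given $O$, the function $z\mapsto G(y_{h+1}(A,z))$ is non-increasing, and $M_{h+1}$ stochastically dominates $M_h$ by Observation~\ref{obs:monotone}. So, for $h<k$,
\[
E\big[G(y_{h+1}(A,M_{h+1}))\big]\le E\big[G(y_{h+1}(A,M_h))\big].
\]
The sum is therefore at most $E[G(y_1(A,M_1))]$, and $y_1(A,z)=\sum_{j\in A}p_j$ for every $z$.
\end{proof}

We apply Lemma~\ref{lem:transfer} to functions $F$ that contain the factor $M_h-p_j$.
Only pages $j$ with $p_j<M_h$ then contribute.
For such a page, $O_h\setminus\{j\}$ contains a page of probability $M_h$, so
\begin{equation}\label{eq:S}
S_j\ge (M_h)^h .
\end{equation}

\subsection*{Part (i) -- the ratio.}
Take $F(j,O_h)=M_h-p_j$ for $j>k$, and $F=0$ otherwise. Let $A=\{j\in O: j>k\}$.
Since $M_h-P_h=(M-P_h)^+$, Lemma~\ref{lem:charge} gives $\Delta\le\sum_hF(\sigma_h,O_h)$.
By Lemma~\ref{lem:transfer}, \eqref{eq:y} and~\eqref{eq:S},
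\[
E[\Delta]\le\sum_{h=1}^kE\big[y_h(A,M_h)-y_{h+1}(A,M_h)\big].
\]
By Lemma~\ref{lem:telescope} with $G(y)=y$, this is at most $E[\sum_{j\in A}p_j]\le\opt$.

\subsection*{Part (ii) -- the additive gap.}
Here we also use the fact that $S_j$ is large when many pages compete for a slot.
For $u>0$, define the increasing concave function
\[
\Lambda_u(y)=\int_0^y\min(1,u/t)\,dt\ \le\ u\big(1+\ln^+(y/u)\big).
\]
For $0\le y'\le y$ it satisfies
\begin{equation}\label{eq:Lambda}
(y-y')\min(1,u/y)\le\Lambda_u(y)-\Lambda_u(y'),
\end{equation}
where the left side is read as $0$ if $y=0$.

Let $u=1/k$ and take $F(j,O_h)=\min(1,u/M_h)\,(M_h-p_j)$.
Then $F(\sigma_h,O_h)=\min(1,u/M)\,(M-P_h)^+$, because either $M_h=M$ or both sides vanish.
Lemmas~\ref{lem:charge} and~\ref{lem:transfer} give
\begin{equation}\label{eq:main}
E[\Delta]\le\sum_{h=1}^kE\Big[\min\Big(1,\frac u{M_h}\Big)\sum_{j\in O}\frac{(M_h-p_j)\,p_j^h}{S_j}\Big].
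\end{equation}
Let $i^*$ be the lowest-numbered page in $O$, so that $p_{i^*}=M$.
We split the inner sum into the parts $A=\{i^*\}$ and $A=O\setminus\{i^*\}$.
For each part and each $h$, abbreviate $y=y_h(A,M_h)$ and $y'=y_{h+1}(A,M_h)$.

First let $A=\{i^*\}$.
By~\eqref{eq:y}, \eqref{eq:S} and $M_h\ge M$, the contribution at height $h$ is at most $\min(1,u/M)(y-y')$.
Apply Lemma~\ref{lem:telescope} with $G(t)=\min(1,u/M)\,t$.
This part contributes at most $E[\min(M,u)]\le u$ to~\eqref{eq:main}.

Next let $A=O\setminus\{i^*\}$.
For $j\in A$, the set $O_h\setminus\{j\}$ contains $A\setminus\{j\}$ and $i^*$, and $p_{i^*}\ge p_j$.
Hence $S_j\ge\sum_{i\in A}p_i^h=(M_h)^{h-1}y$.
Together with~\eqref{eq:y} and~\eqref{eq:S}, this bounds the contribution at height $h$ by
\[
\min\Big(1,\frac u{M_h}\Big)\min\Big(1,\frac{M_h}y\Big)(y-y')
\le\min\Big(1,\frac uy\Big)(y-y')
\le\Lambda_u(y)-\Lambda_u(y').
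\]
Apply Lemma~\ref{lem:telescope} with $G=\Lambda_u$, and then Jensen's inequality.
This part contributes at most $E[\Lambda_u(m)]\le\Lambda_u(\miss)$.

Adding the two parts gives $E[\Delta]\le\big(2+\ln^+(k\cdot\miss)\big)/k$, which completes the proof of Thm.~\ref{thm:steady}.\qed

\section{Miss rate of CLIMB from an arbitrary start}\label{sec:finite}

Thm.~\ref{thm:steady} concerns the stationary distribution, and the chain can approach it arbitrarily slowly, since adjacent pages of tiny probability are rarely exchanged.
This section shows that the additive guarantee, with a larger constant, does not have to wait for equilibrium.

\begin{theorem}\label{thm:finite}
Let $k,T\ge2$. For every distribution $p$ and every initial state, the expected number of misses of \climb in the first $T$ requests is at most
\[
T\Big(\opt+\frac{4\ln k+5}{k}\Big)+3k^{10}\ln(kT^2).
\]
In particular, for $T\ge k^{11}$ the expected fraction of misses is at most $\opt+O((\log k)/k)$.
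\end{theorem}

The proof combines two standard tools, canonical paths~\cite{JS89} and the decay of relative entropy~\cite{DSC96}.
We show that a distribution with large expected excess loses relative entropy quickly, and that there is little to lose.

Call two distinct states $\sigma,\tau$ an \emph{edge} if one request turns $\sigma$ into $\tau$.
If that request moves page $a$ up and page $b$ down, the \emph{conductance} of the edge is
\begin{equation}\label{eq:cond}
c(\sigma,\tau)=\pi(\sigma)\,p_a=\pi(\tau)\,p_b .
\end{equation}
For a distribution $\nu$ on states, let $g=\sqrt{\nu/\pi}$ and define
\[
\calE(\nu)=\sum_{\text{edges }\{\sigma,\tau\}}c(\sigma,\tau)\,\big(g(\sigma)-g(\tau)\big)^2 .
\]
Set $L=4\ln k+3$. Consider the two sets of states
\begin{align*}
B&=\Big\{\sigma:\ M\ge k^{-2}\ \text{ and }\ \textstyle\sum_h(1-P_h/M)^+\ge L\Big\},\\
B'&=\Big\{\sigma:\ P_1\ge k^{-2}\ \text{ and }\ \textstyle\sum_h(1-P_h/P_1)^+\ge L-1\Big\}.
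\end{align*}
In $B$, an uncached page deserves a place in the cache. In $B'$, such a page is at the bottom.

\begin{lemma}\label{lem:paths}
For every distribution $\nu$, we have $\nu(B')\le 2k\,e^{1-L}+2k^6\,\calE(\nu)$.
\end{lemma}
\begin{proof}
Fix $\tau\in B'$ and let $i$ be its bottom page.
Call a cached page \emph{light} if its probability is less than $p_i$.
Let the light pages have heights $\ell_1<\cdots<\ell_r$ and probabilities $q_1,\ldots,q_r$, and set $\ell_0=1$.

We define a path from $\tau$ in $r$ stages. Stage $t$ starts with $i$ at height $\ell_{t-1}$.
First the light page at height $\ell_t$ descends by adjacent swaps to height $\ell_{t-1}$, passing $i$ last.
Then $i$ ascends by adjacent swaps to height $\ell_t$.
The net effect is to exchange these two pages.
Let $\Phi(\tau)$ be the final state.
The path has fewer than $2k$ edges, and they are distinct because no pair of pages is swapped twice.
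We need three properties.

\emph{The endpoint is much more likely than the start.}
Stage $t$ multiplies $\pi$ by $(p_i/q_t)^{\ell_t-\ell_{t-1}}\ge p_i/q_t\ge e^{1-q_t/p_i}$.
Hence $\pi(\Phi(\tau))\ge e^{L-1}\pi(\tau)$.

\emph{The edges have large conductance.}
No page strictly between heights $\ell_{t-1}$ and $\ell_t$ is light at the start of stage $t$.
So $\pi$ increases during the descent and does not increase during the ascent, and it ends the stage higher than it began.
Thus every state on the path has probability at least $\pi(\tau)$.
Every swap involves a page of probability at least $p_i\ge k^{-2}$.
By~\eqref{eq:cond}, every edge on the path has conductance at least $\pi(\tau)/k^2$.

\emph{The paths overlap little.}
Given $i$ and the state at the end of stage $t$, we can recover $\tau$: the light pages below $i$ are at heights $\ell_0,\ldots,\ell_{t-1}$, and $i$ is at height $\ell_t$.
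So $\Phi$ is at most $k$-to-one.
Now suppose we are given an edge used in stage $t$, the page $i$, and the pair $(\ell_{t-1},\ell_t)$.
The window $[\ell_{t-1},\ell_t]$ contains $i$, one light page, and other pages whose relative order has not changed.
This determines the state at the start of the stage, and hence $\tau$.
So each edge lies on at most $k\binom k2\le k^3/2$ paths.

By the Cauchy--Schwarz inequality along each path, and these three properties,
\begin{align*}
\nu(B')&\le2\sum_{\tau\in B'}\pi(\tau)\,g(\Phi(\tau))^2+2\sum_{\tau\in B'}\pi(\tau)\big(g(\tau)-g(\Phi(\tau))\big)^2\\
&\le 2k\,e^{1-L}+2\cdot2k\cdot k^2\cdot\frac{k^3}2\,\calE(\nu). \qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:hardy}
For every distribution $\nu$, we have $E_\nu[\Delta]\le(4\ln k+4)/k+8k^8\,\calE(\nu)$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:charge} gives $\Delta\le\min(M,1/k)\sum_h(1-P_h/M)^+$.
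The sum is at most $k$, so $\Delta\le L/k$ outside $B$.
Since $\Delta\le1$ always, it suffices to show that $\nu(B)\le1/k+8k^8\calE(\nu)$.

For $\sigma\in B$, let $\hat\sigma$ be the state after a request for the lowest-numbered uncached page.
That page has probability $M$, and it removes one term, of size at most $1$, from the sum. So $\hat\sigma\in B'$.
By~\eqref{eq:cond},
\[
\pi(\sigma)=c(\sigma,\hat\sigma)/M\le k^2c(\sigma,\hat\sigma)=k^2\,\pi(\hat\sigma)\,p_{\sigma_1}.
\]
The state $\sigma$ is determined by $\hat\sigma$ and $\sigma_1$.
So, for each $\tau$, the states $\sigma\in B$ with $\hat\sigma=\tau$ have total $\pi$-probability at most $k^2\pi(\tau)$.
Each edge occurs at most twice as $\{\sigma,\hat\sigma\}$. Therefore
\[
\nu(B)\le2\sum_{\sigma\in B}\pi(\sigma)g(\hat\sigma)^2+2\sum_{\sigma\in B}\pi(\sigma)\big(g(\sigma)-g(\hat\sigma)\big)^2
\le2k^2\nu(B')+4k^2\calE(\nu).
\]
Now apply Lemma~\ref{lem:paths}, and note that $4k^3e^{1-L}=4e^{-2}/k\le1/k$.
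\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:finite}]
First suppose that every page in the initial state $\sigma^0$ has probability at least $1/(kT^2)$.
Then~\eqref{eq:pi} and $Z\le1$ give $\ln(1/\pi(\sigma^0))\le k^2\ln(kT^2)$.

Let requests arrive at the times of a Poisson process of rate $1$.
Let $\nu_t$ be the distribution of the state at time $t$, and let $f_t=\nu_t/\pi$.
The relative entropy $H(t)=\sum_\sigma\nu_t(\sigma)\ln f_t(\sigma)$ is non-negative and starts at $\ln(1/\pi(\sigma^0))$.
By reversibility and the inequality $(a-b)(\ln a-\ln b)\ge4(\sqrt a-\sqrt b)^2$, for $t>0$ we have
\[
H'(t)=-\sum_{\text{edges }\{\sigma,\tau\}}c(\sigma,\tau)\big(f_t(\sigma)-f_t(\tau)\big)\ln\frac{f_t(\sigma)}{f_t(\tau)}\le-4\,\calE(\nu_t).
\]
Hence $\int_0^T\calE(\nu_t)\,dt\le\frac14k^2\ln(kT^2)$.
By Lemma~\ref{lem:hardy}, the expected number of misses up to time $T$ is
\[
\int_0^T\big(\opt+E_{\nu_t}[\Delta]\big)\,dt\le T\Big(\opt+\frac{4\ln k+4}k\Big)+2k^{10}\ln(kT^2).
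\]
If $N$ requests arrive by time $T$, this count omits $(T-N)^+$ of the first $T$ requests.
Since $N$ has mean and variance $T$, we have $E[(T-N)^+]\le\sqrt T/2\le T/k+k/16$.

For general $p$, replace each request, with probability $1/T^2$, by a uniformly random page of $\sigma^0$.
The new request distribution satisfies our assumption, and its \opt exceeds the old one by at most $1/T^2$.
The two sequences of $T$ requests differ with probability at most $1/T$, so the expected numbers of misses differ by at most $1$.
The replacement thus adds at most $2$ to the bound.
Finally, $k/16+2\le k^{10}\ln(kT^2)$.
\end{proof}

\section{Lower bounds on the ratio and the gap}\label{sec:lower}

Neither part of Thm.~\ref{thm:steady} can be improved in its leading constant.

\begin{theorem}\label{thm:lower}~
\begin{itemize}
\item[(i)] For every $k$ and $\eta>0$, there is a distribution on which every online demand policy has long-run miss rate at least $(2-\eta)\,\opt$.
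\item[(ii)] As $k\to\infty$, there are distributions on which every list policy, including \climb, has $\miss\ge\opt+(1-o(1))(\ln k)/k$.
\end{itemize}
\end{theorem}

The optimal demand policy for known $p$ has miss rate between \opt and $\opt+1/k$.
So the worst-case gap between \climb and that policy is also $(1+o(1))(\ln k)/k$.

In both parts there are $k$ equally likely \emph{heavy} pages and $N$ equally likely \emph{light} pages.

\subsection*{Part (i) -- the ratio.}
Give each heavy page probability $q=(1-\epsilon)/k$ and each light page probability $\epsilon/N\le q$. Then $\opt=\epsilon$.
Each request is a miss on a light page with probability at least $\epsilon(1-k/N)$.

Just after a request for a light page, some heavy page is uncached.
With probability $q/(q+\epsilon)$, that heavy page is requested before the next light request, causing a miss.
Different light requests account for different such misses.
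The long-run miss rate is therefore at least
\[
\epsilon\Big(1-\frac kN+\frac q{q+\epsilon}\Big).
\]
The factor in parentheses tends to $2$ as $N\to\infty$ and $\epsilon\to0$.

\subsection*{Part (ii) -- the additive gap.}
Fix $r\in(0,1)$, let $k$ be large, and let $N=\lceil k/\ln k\rceil$.
Give each heavy page probability $1/(k+Nr)$ and each light page probability $r/(k+Nr)$.
If $X$ light pages are cached, then $\Delta=(1-r)X/(k+Nr)$. Set
\[
h_0=\Big\lfloor\frac{\ln(k/\ln^5k)}{\ln(1/r)}\Big\rfloor=(1-o(1))\frac{\ln k}{\ln(1/r)} .
\]
We claim that $E[X]\ge(1-o(1))h_0$.
This is clear if $E[X]>\ln^2k$, so assume that $E[X]\le\ln^2k$.

Fix a slot $s\le h_0$ and let $\rho=r^{h(s)}$. Since $h(s)\le s$, we have $\rho\ge(\ln^5k)/k$.
Let $X'\le X$ count the light pages in the other slots.
Then $O_s$ consists of $N-X'$ light pages and $X'+1$ heavy pages.
Given the other slots, $\sigma_s$ is therefore light with probability $\phi(X')$, where
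\[
\phi(x)=\frac{(N-x)\rho}{(N-x)\rho+x+1}.
\]
Since $0<\rho<1$, the function $\phi$ is convex and decreasing on $[0,N]$.
For large $k$ we have $(N-\ln^2k)\rho\ge\frac12\ln^4k$. By Jensen's inequality,
\[
\Pr[\sigma_s\text{ is light}]\ge\phi(E[X'])\ge\phi(\ln^2k)=1-O(1/\ln^2k).
\]
Summing over $s\le h_0$ proves the claim. As $k+Nr=(1+o(1))k$, we obtain
\[
E[\Delta]\ge(1-o(1))\,\frac{1-r}{\ln(1/r)}\cdot\frac{\ln k}k ,
\]
uniformly over list policies. The middle factor tends to $1$ as $r\to1$, so letting $r\to1$ slowly enough with $k$ proves Thm.~\ref{thm:lower}.\qed

\section{Policies with few lists}\label{sec:lists}

Under \climb a page needs at least $k$ requests to reach the top. With $d$ lists, $d$ requests can suffice.
This section shows that a small $d$ already gives a small gap, however large the cache is.

\begin{theorem}\label{thm:lists}
Let $d\ge2$ and $k=bd$. For every distribution $p$, the list policy with $d$ lists of $b$ slots each satisfies
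\[
\miss\le\opt+\frac{28\ln d}{d}.
\]
\end{theorem}

The case $b=1$ follows from Thm.~\ref{thm:steady}, and by Thm.~\ref{thm:lower} it shows that the order $(\log d)/d$ is best possible for a bound in terms of $d$ alone.
So assume $b\ge2$.
For a set $Q$ of pages, let $\theta_r(Q)$ be the $r$th largest probability in $Q$, or $0$ if $|Q|<r$.
Let $U=\theta_1(O)+\cdots+\theta_b(O)$, so that $0<U\le1$.

\begin{lemma}\label{lem:psi}
$E[\Delta]\le E[\psi(U)]$, where $\psi(u)=u\,(3+2\ln(1/u))$.
\end{lemma}
\begin{proof}
Pair the pages as in Lemma~\ref{lem:charge}, and split each difference at $\theta_b(O)$. This gives
\[
\Delta\le\sum_{j\in O}(p_j-\theta_b(O))^++\sum_{s=1}^k(\theta_b(O)-P_s)^+ .
\]
The first sum is at most $U$.

For the second sum, fix a slot $s$ of height $h$ and apply Lemma~\ref{lem:transfer} to $F(j,O_s)=(\theta_b(O_s\setminus\{j\})-p_j)^+$.
Let $z=\theta_{b-1}(O)$ and $A=\{j\in O:p_j<z\}$. These do not depend on $s$.
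Since $O_s$ has only one more page than $O$, we have $F(j,O_s)\le(z-p_j)^+$.
So among the pages of $O$, only those in $A$ contribute.
Write $y_h=y_h(A,z)$, taken to be $0$ if $A$ is empty.

The set $O\setminus A$ contains $b-1\ge1$ pages of probability at least $z$ whenever $A$ is nonempty. So, for $j\in A$,
\[
S_j\ge(b-1)z^h+\sum_{i\in A\setminus\{j\}}p_i^h\ge\max\big((b-1)z^h,\ z^{h-1}y_h\big).
\]
Using~\eqref{eq:y}, then $(b-1)z\le U$ and~\eqref{eq:Lambda},
\[
E\big[(\theta_b(O)-P_s)^+\big]
\le E\Big[\frac{y_h-y_{h+1}}{b-1}\min\Big(1,\frac{(b-1)z}{y_h}\Big)\Big]
\le\frac{E\big[\Lambda_U(y_h)-\Lambda_U(y_{h+1})\big]}{b-1}.
\]
There are $b$ slots of each height, and $y_1\le1$.
So the sum over all slots telescopes to at most $\frac b{b-1}E[\Lambda_U(1)]\le2E[U(1+\ln(1/U))]$.
\end{proof}

\begin{lemma}\label{lem:U}
$E[U]\le14/d$.
\end{lemma}
\begin{proof}
For each slot $s$, of height $h$,
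\begin{equation}\label{eq:moment}
E\Big[\sum_{i\in O}p_i\,(p_i/P_s)^{h-1}\Big]=E[m]\le1 .
\end{equation}
Indeed, given the other slots, both quantities have conditional expectation
$\sum_{i\ne j}p_i^hp_j\big/\sum_ip_i^h$, with $i$ and $j$ ranging over $O_s$.

Let $W$ be the total probability of the uncached pages $i$ with $p_i\ge8/k$. Then $U\le8b/k+W=8/d+W$.
At least $k/2$ slots have height above $\lfloor d/2\rfloor$, and fewer than $k/4$ pages have probability above $4/k$.
So, in every state, at least $k/4$ slots have both $h(s)-1\ge\lfloor d/2\rfloor$ and $P_s\le4/k$.
For each of them, the sum in~\eqref{eq:moment} is at least $2^{\lfloor d/2\rfloor}W$.
Summing~\eqref{eq:moment} over all $k$ slots gives $E[W]\le4\cdot2^{-\lfloor d/2\rfloor}\le6/d$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:lists}]
For $2\le d<14$ the claimed gap exceeds $1$, so let $d\ge14$.
The function $\psi$ is concave and increasing on $(0,1]$. By Lemmas~\ref{lem:psi} and~\ref{lem:U},
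\[
E[\Delta]\le\psi(14/d)=\frac{14}d\,\big(3-2\ln14+2\ln d\big)\le\frac{28\ln d}d. \qedhere
\]
\end{proof}

\end{document}
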